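\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}

\title{A Short Proof that $\mathsf{PostBQL}=\mathsf{PL}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Le Gall, Nishimura and Yakary{\i}lmaz (TQC 2021) proved that bounded-error quantum logarithmic space with post-selection ($\sf PostBQL$) has the same power as unbounded-error probabilistic logarithmic space ($\sf PL$). We give a short proof of this identity. A classical machine guesses the answer, runs the $\sf PL$ machine several times, and records the parity of the number of runs that disagree with the guess. A quantum machine carries out this computation once on amplitudes, post-selects the parity bit in the Hadamard basis, and measures the guess. Only Hadamard, NOT and Toffoli gates are needed. As a by-product, we recover in a few lines Tani's theorem that all post-selections and measurements can be moved to the end of the computation.
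\end{abstract}

\section{Introduction}\label{sec:introduction}

\paragraph{Post-selection.}
A machine with post-selection may declare some of its runs void, and it is judged only on the remaining ones, however unlikely they are. Aaronson~\cite{Aar05} showed that this ability raises bounded-error quantum polynomial time exactly to the classical class $\sf PP$. His theorem $\sf PostBQP=PP$ has since become a standard way of passing between quantum computation and counting complexity.

\paragraph{Space-bounded quantum complexity classes.}
Watrous~\cite{Wat99,Wat03} proved that quantum and probabilistic logarithmic space coincide when the error is unbounded, that is, $\sf PQL=PL$. Le Gall, Nishimura and Yakary{\i}lmaz~\cite{LNY21} then showed that post-selection reaches the same class with bounded error and in polynomial time. Tani~\cite{Tan22} strengthened their result to unitary circuits that are post-selected and measured only at the end.

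The proof in~\cite{LNY21} has three stages. The $\sf PL$ machine is first compiled into a narrow probabilistic circuit. Each gate of that circuit is then embedded into a specially constructed unitary matrix, so that probabilities are carried as amplitudes. Finally, a family of quantum machines rescales the resulting qubit by different powers of two, the qubits are measured, and the outcomes are post-selected on being unanimous. This last stage is analyzed geometrically, following~\cite{Aar05}. Tani's proof takes the state preparation of~\cite{LNY21} as a lemma and builds on it. We know of no other proof.

\paragraph{Our results.}
We give a simpler proof of the theorem of~\cite{LNY21}, in the same model.

\begin{mainthm}
$\sf PostBQL=PL$.
\end{mainthm}

The proof needs no intermediate circuit, no completion of matrices to unitaries, no rescaling gates and no vote among measurements. It rests on two short lemmas, both proved in full below. Apart from the textbook construction of multiply controlled NOT gates, we quote only the two theorems that~\cite{LNY21} also starts from, due to Jung and to Watrous (Facts~\ref{fact:jung} and~\ref{fact:watrous}). Because our algorithm reads out a single qubit once, it also yields the logarithmic-space case of Tani's theorem (Section~\ref{sec:related}).

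\paragraph{Overview of our techniques.}
The substance of the theorem is the inclusion $\sf PL\subseteq PostBQL$. We do all of the amplification classically, before any qubit is used. Suppose that the $\sf PL$ machine $M$ halts within $T$ steps. We guess its answer and run it $T$ times, \emph{skipping the $j$-th run with probability $2^{-j}$}. The parity of the number of runs that contradict the guess is then at least three times as biased for the right guess as for the wrong one (Section~\ref{sub:classical}).

Next, we observe that applying a Hadamard gate to a qubit and post-selecting it on $0$ does to amplitudes what forgetting a bit does to probabilities. A quantum machine can therefore follow a probabilistic one step by step, writing the new configuration and forgetting the old one (Section~\ref{sub:quantum}). One more Hadamard gate turns the two biases into the two amplitudes of a qubit, which we measure (Section~\ref{sub:decision}).

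Several ingredients come from earlier work. The idea of carrying the distribution of a space-bounded machine in the amplitudes is that of~\cite{LNY21}. Summing over computation paths with Hadamard gates is familiar from the polynomial-time setting~\cite{AL98,FGHP99,Aar05}, where it is done once, at the end. The product that our skipping rule computes is a variant of Newman's polynomial~\cite{New64}, which was applied to $\sf PP$ in~\cite{BRS95} and to $\sf PL$ in~\cite{AO96}. Mahadev and de Wolf~\cite{MdW15}, for query algorithms, and Morimae and Nishimura~\cite[Appendix~D]{MN16}, for $\sf PostBQP$, also amplify classically first and load the result into amplitudes afterwards. What we add is the skipping rule, the step-by-step erasure, and their combination into a direct logarithmic-space proof.

\section{Preliminaries}\label{sec:prelim}

Our definitions are those of~\cite{LNY21}. Throughout, $x$ is the input and $n=|x|$. Time and space bounds apply to every computation path unless stated otherwise.

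\subsection{Space-bounded probabilistic Turing machines}

A probabilistic Turing machine (PTM) has a read-only input tape and a work tape, and it may toss one fair coin per step. It recognizes a language $L$ with \emph{unbounded error} if its acceptance probability is above $1/2$ for $x\in L$ and below $1/2$ for $x\notin L$. The class $\sf PL$ consists of the languages recognized in this sense in space $O(\log n)$, with no time bound.\footnote{Some authors allow probability exactly $1/2$ for $x\notin L$. This gives the same class. Fact~\ref{fact:jung} holds under that convention, and a machine with time bound $T$ can be made strict by letting it first reject outright with probability $2^{-T-1}$.}

\begin{fact}[Jung~\cite{Jun85}; see also~\cite{AO96}]\label{fact:jung}
Every language in $\sf PL$ is recognized with unbounded error by a logarithmic-space PTM that halts within polynomially many steps on every path.
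\end{fact}

\subsection{Space-bounded quantum Turing machines}

A quantum Turing machine (QTM) is a deterministic Turing machine that controls an additional tape of qubits, all initially $\ket{0}$, through a constant number of heads. In one step it may apply a gate from a fixed finite set with algebraic entries, or measure in the computational basis and read the outcome. Both classical cells and qubits count as space. The class $\sf PQL$ is defined like $\sf PL$, with QTMs in place of PTMs.

\begin{fact}[Watrous~\cite{Wat03}]\label{fact:watrous}
$\sf PQL=PL$.
\end{fact}

We use only NOT gates, Toffoli gates and the Hadamard gate $H$. With $O(k)$ NOT and Toffoli gates, and $O(k)$ auxiliary qubits that are returned to $\ket{0}$, one can flip a target qubit exactly when $k$ other qubits hold a prescribed string~\cite[Section~4.3]{NC00}. We call this a \emph{conditional flip}, and we omit its auxiliary qubits from the notation.

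\subsection{Turing machines with post-selection}

A post-selecting QTM (PostQTM) halts on every path, either by accepting, by rejecting, or by entering a third state $s_n$ that voids the run. Its probabilities of accepting and rejecting must satisfy $p_{acc}+p_{rej}>0$ on every input. A language is in $\sf PostBQL$ if, for some constant $\varepsilon<1/2$, a polynomial-time logarithmic-space PostQTM answers correctly on every input with probability at least $1-\varepsilon$, conditioned on not entering $s_n$.

To \emph{post-select a qubit on $v\in\{0,1\}$} is to measure it and enter $s_n$ unless the outcome is $v$. We describe this by applying the projection $\ket{v}\bra{v}$ without renormalizing. The squared norm of the state is then the probability that the run is not yet void.

\section{Main Result}\label{sec:main}

The upper bound is immediate, and we argue it as in~\cite{LNY21}.

\begin{theorem}\label{thm:upper}
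$\sf PostBQL\subseteq PL$.
\end{theorem}

\begin{proof}
Given a $\sf PostBQL$ machine, let it answer by a fair coin instead of entering $s_n$. The resulting QTM accepts with probability $\frac12+\frac12(p_{acc}-p_{rej})$. This is above $1/2$ on members and below $1/2$ on non-members, so Fact~\ref{fact:watrous} applies.
\end{proof}

The next three subsections prove the converse.

\begin{theorem}\label{thm:lower}
$\sf PL\subseteq PostBQL$.
\end{theorem}

Let $L\in\mathsf{PL}$. Take a PTM $M$ for $L$ as in Fact~\ref{fact:jung}, and let $T=T(n)\ge1$ be a polynomial bound on its running time. We write $1$ for acceptance and $0$ for rejection. Fix the input $x$, let $a\in\{0,1\}$ be the correct answer, and put
\[
  \gamma=\Pr[M\text{ answers }a]-\Pr[M\text{ answers }1-a].
\]
This is a positive multiple of $2^{-T}$, so $2^{-T}\le\gamma\le1$.

\subsection{Probabilistic part}\label{sub:classical}

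Let $N$ be the following PTM.
\begin{enumerate}
  \item Choose a guess $b\in\{0,1\}$ uniformly at random, and set $\sigma=0$.
  \item For $j=1,\ldots,T$: toss $j$ coins. Unless all of them are heads, run $M$ on $x$ with fresh coins, and flip $\sigma$ if its answer differs from $b$.
  \item Output $(b,\sigma)$.
\end{enumerate}
It stores two bits, two counters and one run of $M$ at a time, so it works in logarithmic space and polynomial time. Let $p$ be its output distribution, and define
\[
  \alpha_b=p(b,0)-p(b,1)\qquad(b\in\{0,1\}).
\]

\begin{lemma}\label{lem:bias}
$\alpha_a>0$ and $\alpha_a\ge3\,|\alpha_{1-a}|$.
\end{lemma}

\begin{proof}
Put $z_j=(2^j-1)\gamma$. Given $b$, the rounds of step~2 multiply $(-1)^\sigma$ by independent random signs. The $j$-th sign has mean $2^{-j}\pm(1-2^{-j})\gamma=2^{-j}(1\pm z_j)$, with $+$ if $b=a$ and $-$ otherwise. Hence
\begin{equation}\label{eq:products}
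  \alpha_a=\frac12\prod_{j=1}^{T}\frac{1+z_j}{2^{j}},
  \qquad
  \alpha_{1-a}=\frac12\prod_{j=1}^{T}\frac{1-z_j}{2^{j}}.
\end{equation}
Every $z_j$ is nonnegative, so $\alpha_a>0$ and $1+z_j\ge|1-z_j|$. It remains to gain a factor $3$ for one index. We have $z_0=0$ and $z_T\ge1-2^{-T}\ge\frac12$. The first $j$ with $z_j\ge\frac12$ satisfies $z_j=2z_{j-1}+\gamma<2$, and $1+z\ge3\,|1-z|$ for all $z\in[\frac12,2]$.
\end{proof}

\subsection{Quantum part}\label{sub:quantum}

To \emph{erase} a qubit, we apply $H$ to it and post-select it on $0$. This is the linear map that sends both $\ket{0}$ and $\ket{1}$ to $2^{-1/2}\ket{0}$.

\begin{lemma}\label{lem:amplitudes}
Let $N$ be any polynomial-time logarithmic-space PTM that outputs two bits, and let $p$ be its output distribution on $x$. In polynomial time and logarithmic space, a PostQTM with input $x$ can prepare the state $\lambda\sum_{y\in\{0,1\}^2}p(y)\ket{y}$ for some $\lambda>0$.
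\end{lemma}

\begin{proof}
Let $t$ be a polynomial bound on the running time of $N$. Encode its configurations by strings of $\ell=O(\log n)$ bits, so that a halting configuration begins with the output. Let $f(c,r)$ be the configuration that follows $c$ when the coin shows $r\in\{0,1\}$. If $c$ is halting, or if $c$ or its successor is not a valid encoding, put $f(c,r)=c$. Given $x$, the function $f$ is computable in logarithmic space. The distribution $p_i$ of the configuration after $i$ steps satisfies
\[
  p_{i+1}(d)=\frac12\sum_{(c,r)\,:\,f(c,r)=d}p_i(c).
\]

We use an $\ell$-qubit register $\sf X$, a qubit $\sf R$ and an $\ell$-qubit register $\sf Y$. Write the initial configuration into $\sf X$, and repeat the following $t$ times.
\begin{enumerate}
  \item Apply $H$ to $\sf R$.
  \item Map $\ket{c,r,0^\ell}$ to $\ket{c,r,f(c,r)}$. To do so, the classical control lists all $2^{\ell+1}$ pairs $(c,r)$. For each bit of $f(c,r)$ that equals $1$, it flips the corresponding qubit of $\sf Y$ conditioned on $\sf X,R$ holding $(c,r)$.
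  \item Erase the $\ell+1$ qubits of $\sf X$ and $\sf R$. Then interchange the names of $\sf X$ and $\sf Y$.
\end{enumerate}
Before the renaming, these steps act as
\begin{align*}
  \sum_c p_i(c)\ket{c,0,0^\ell}
  &\;\longmapsto\;2^{-1/2}\sum_{c,r}p_i(c)\ket{c,r,f(c,r)}\\
  &\;\longmapsto\;2^{-(\ell+2)/2}\sum_{c,r}p_i(c)\ket{0^\ell,0,f(c,r)}
  \;=\;2^{-\ell/2}\sum_d p_{i+1}(d)\ket{0^\ell,0,d}.
\end{align*}
So $\sf X$ ends in the state $2^{-t\ell/2}\sum_c p_t(c)\ket{c}$. Erasing its last $\ell-2$ qubits adds up the amplitudes of the configurations with the same output. This leaves the required state, with $\lambda=2^{-(t\ell+\ell-2)/2}$. We have used $O(\ell)$ qubits, $O(\log n)$ classical space and $O(t\,2^\ell\ell^2)$ gates, which is polynomial in $n$.
\end{proof}

\subsection{The decision}\label{sub:decision}

Apply Lemma~\ref{lem:amplitudes} to the machine $N$ of Section~\ref{sub:classical}, obtaining $\lambda\sum_{b,\sigma}p(b,\sigma)\ket{b,\sigma}$. Apply $H$ to the second qubit and post-select it on $1$. Since $\bra{1}H\ket{\sigma}=(-1)^\sigma/\sqrt2$, the first qubit is left in the state
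\[
  \frac{\lambda}{\sqrt2}\bigl(\alpha_0\ket{0}+\alpha_1\ket{1}\bigr).
\]
Measure this qubit and answer with the outcome. By Lemma~\ref{lem:bias} the state is nonzero, and the conditional probability of the correct answer is
\[
  \frac{\alpha_a^2}{\alpha_a^2+\alpha_{1-a}^2}\ge\frac{9}{10}.
\]
Thus $L\in\mathsf{PostBQL}$, which proves Theorem~\ref{thm:lower} and the Main Theorem. \qed

\subsection{Additional result}

Let $\sf BQL(\infty)$ be the class of languages recognized with bounded error by logarithmic-space QTMs with no time bound, and let $\sf BQL(exp)$ be the subclass with expected running time $2^{\mathrm{poly}(n)}$. The restarting argument of~\cite{LNY21} applies to our machine as well.

\begin{corollary}[\cite{LNY21}]
$\sf PL=BQL(exp)=BQL(\infty)$.
\end{corollary}

\begin{proof}
Whenever the machine above would enter $s_n$, let it reset its qubits and start again. By~\eqref{eq:products}, each attempt produces an answer with probability at least $\lambda^2\alpha_a^2/2\ge2^{-\mathrm{poly}(n)}$, and that answer is correct with probability at least $9/10$. Hence $\sf PL\subseteq BQL(exp)\subseteq BQL(\infty)\subseteq PQL$, and Fact~\ref{fact:watrous} closes the chain.
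\end{proof}

\section{Related Results}\label{sec:related}

Tani~\cite{Tan22} defers post-selections by counting their failures coherently. Most of the work in his proof goes into removing the intermediate measurements in the last stage of~\cite{LNY21}. Our algorithm has no such stage, so the counter alone is enough.

\begin{theorem}[Tani~\cite{Tan22}, logarithmic-space case]
Let $L\in\mathsf{PL}$, and let $q$ be a polynomial with positive integer coefficients. From $x$ one can compute, in logarithmic space, a unitary circuit of Hadamard, NOT and Toffoli gates on $O(\log n)$ qubits with the following property. When the circuit is applied to the all-zero state and two designated qubits are measured, the first equals $1$ with positive probability. Conditioned on this event, the second tells whether $x\in L$ with error at most $9^{-q(n)}$.
\end{theorem}

\begin{proof}
Let $N$ perform each round of its step~2 independently $q=q(n)$ times. Each factor under the product signs in~\eqref{eq:products} is then raised to the power $q$. Thus $\alpha_a\ge3^q|\alpha_{1-a}|$, and the error in Section~\ref{sub:decision} is at most $9^{-q}$.

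Before its final measurement, the algorithm applies a sequence of gates and post-selections that depends only on $x$. Let $m=\mathrm{poly}(n)$ be the number of post-selections, and add a counter of $\lceil\log_2(m+1)\rceil$ qubits. Replace each post-selection of a qubit on $v$ by an increment of the counter, controlled on that qubit being $1-v$. Such an increment is a sequence of conditional flips. The counter never wraps around, so no amplitude returns to the counter value $0$ after leaving it. By induction, the component with counter value $0$ is at all times the unnormalized state of the original algorithm. Finally, flip a fresh qubit conditioned on the counter being $0$. This qubit and the qubit holding $b$ are the two designated ones.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aar05}
S.~Aaronson.
Quantum computing, postselection, and probabilistic polynomial-time.
\emph{Proceedings of the Royal Society A}, 461:3473--3482, 2005.

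\bibitem{AL98}
D.~S. Abrams and S.~Lloyd.
Nonlinear quantum mechanics implies polynomial-time solution for NP-complete and \#P problems.
\emph{Physical Review Letters}, 81:3992--3995, 1998.

\bibitem{AO96}
E.~Allender and M.~Ogihara.
Relationships among PL, \#L, and the determinant.
\emph{RAIRO Theoretical Informatics and Applications}, 30(1):1--21, 1996.

\bibitem{BRS95}
R.~Beigel, N.~Reingold, and D.~Spielman.
PP is closed under intersection.
\emph{Journal of Computer and System Sciences}, 50(2):191--202, 1995.

\bibitem{FGHP99}
S.~Fenner, F.~Green, S.~Homer, and R.~Pruim.
Determining acceptance possibility for a quantum computation is hard for the polynomial hierarchy.
\emph{Proceedings of the Royal Society A}, 455:3953--3966, 1999.

\bibitem{Jun85}
H.~Jung.
On probabilistic time and space.
In \emph{Proceedings of ICALP 1985}, LNCS 194, pages 310--317, 1985.

\bibitem{LNY21}
F.~Le Gall, H.~Nishimura, and A.~Yakary{\i}lmaz.
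Quantum logarithmic space and post-selection.
In \emph{Proceedings of TQC 2021}, LIPIcs 197, pages 10:1--10:17, 2021. arXiv:2105.02681.

\bibitem{MdW15}
U.~Mahadev and R.~de Wolf.
Rational approximations and quantum algorithms with postselection.
\emph{Quantum Information and Computation}, 15, 2015. arXiv:1401.0912.

\bibitem{MN16}
T.~Morimae and H.~Nishimura.
Quantum interpretations of AWPP and APP.
\emph{Quantum Information and Computation}, 16, 2016. arXiv:1502.00067.

\bibitem{New64}
D.~J. Newman.
Rational approximation to $|x|$.
\emph{Michigan Mathematical Journal}, 11(1):11--14, 1964.

\bibitem{NC00}
M.~A. Nielsen and I.~L. Chuang.
\emph{Quantum Computation and Quantum Information}.
Cambridge University Press, 2000.

\bibitem{Tan22}
S.~Tani.
Space-bounded unitary quantum computation with postselection.
In \emph{Proceedings of MFCS 2022}. arXiv:2206.15122.

\bibitem{Wat99}
J.~Watrous.
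Space-bounded quantum complexity.
\emph{Journal of Computer and System Sciences}, 59(2):281--326, 1999.

\bibitem{Wat03}
J.~Watrous.
On the complexity of simulating space-bounded quantum computations.
\emph{Computational Complexity}, 12:48--84, 2003.

\end{thebibliography}

\end{document}
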